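\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title[Sparse Permutation Polynomials]{Sparse Permutation Polynomials and Exceptional Polynomials over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^n$ and $f=F({\tt x}^{p^{j_1}},\dots,{\tt x}^{p^{j_r}})$, where $F$ is a Laurent polynomial over $\F_q$ of bounded degree in a bounded number of variables. Assume that no short integer combination of $j_1,\dots,j_r$ is close to $an/b$, where $a/b\notin\Z$ and $b$ is small. We prove that $f$ permutes $\F_q^*$ if and only if, after the $j_k$ are changed by multiples of $n$, it becomes an exceptional polynomial in ${\tt x}$ or ${\tt x}^{-1}$ without constant term. With no assumption on the $j_k$, we prove that every permutation of this form over a large field belongs to an infinite class. The characteristic, the coefficients and the degree of $f$ are unrestricted.
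\end{abstract}

\maketitle

\section{Introduction}

Write $\F_q$ for the field of order $q=p^n$, where $p$ is a prime. A {\em permutation polynomial} (PP) of $\F_q$ is a polynomial over $\F_q$ that induces a bijection of $\F_q$. It is {\em exceptional} if it also permutes infinitely many finite extensions of $\F_q$. Exceptional polynomials have a strong structure theory \cite{FGS}, and Weil's bound shows that every PP of degree at most $q^{1/4}$ is exceptional \cite{Coh,Gat}.

This theorem misses most of the PPs studied for their simple form. Those have few terms, and their exponents have few nonzero digits in base $p$, but the digits are far apart and the degree is large. Two examples are Hou's trinomial $-{\tt x}+t{\tt x}^{q_0}+{\tt x}^{2q_0-1}$ over $\F_{q_0^2}$ \cite{Hou} and Dobbertin's trinomial ${\tt x}^{2^{m+1}+1}+{\tt x}^3+{\tt x}$ over $\F_{2^{2m+1}}$ \cite{Dob}. Apart from binomials over prime fields \cite{MZ}, sparse PPs of large degree have mostly been determined one shape at a time; see the survey \cite{Hou15} and, for later work, \cite{DSX,DZ,Fan,NPYY}. In this paper we treat all shapes with boundedly many terms and bounded digit sums together.

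We say that $F\in\F_q[{\tt X}_1^{\pm1},\dots,{\tt X}_r^{\pm1}]$ has {\em size at most $w$} if $r\le w$ and $|d_1|+\cdots+|d_r|\le w$ for every monomial ${\tt X}_1^{d_1}\cdots{\tt X}_r^{d_r}$ of $F$. For a vector $\bj=(j_1,\dots,j_r)$ of nonnegative integers, put
\[
F_{\bj}({\tt x})=F({\tt x}^{p^{j_1}},\dots,{\tt x}^{p^{j_r}}).
\]
A polynomial with $k$ terms and algebraic degree $d$ (the largest base $p$ digit sum of an exponent) has this form with $w=kd$. If it has no constant term, it is a PP of $\F_q$ exactly when it permutes $\F_q^*$. Negative $d_i$ allow for exponents such as $2q_0-1$.

If $\bj'\equiv\bj\pmod n$, we call $F_{\bj'}$ a {\em lift} of $F_{\bj}$. All lifts induce the same map on $\F_q^*$. We call $\bj$ {\em $H$-resonant} if there are $\bh\in\Z^r$ and $a,b\in\Z$ such that
\[
\Bigl|\bh\cdot\bj-\frac ab\,n\Bigr|\le H,\qquad \max_k|h_k|\le H,\qquad 2\le b\le H,\qquad b\nmid a.
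\]
The two trinomials above are resonant, with $\bj=(0,\frac n2)$ and $\bj=(0,\frac{n+1}2)$. Resonance is rare. For fixed $r$ and $H$ and for $n>H^2$, it forces $\bj$ to satisfy one of boundedly many nontrivial linear congruences with bounded coefficients, so it holds for only $O(n^{r-1})$ of the $n^r$ vectors modulo $n$.

We prove three theorems.

\begin{thm}\label{T1.1}
For every $w$ there is a constant $H=H(w)$ with the following property. Let $F$ have size at most $w$, and assume that $\bj$ is not $H$-resonant. Then $F_{\bj}$ permutes $\F_q^*$ if and only if it has a lift $g$ such that $g({\tt x})$ or $g({\tt x}^{-1})$ is an exceptional polynomial over $\F_q$ without constant term.
\end{thm}

\begin{thm}\label{T1.2}
Let $F$ have $r$ variables and size at most $w$. Let $q=q_0^e$, where $e$ has no prime factor $\le 9^r$, and let $p^{j_1},\dots,p^{j_r}$ be powers of $q_0$. If $q_0$ exceeds a constant depending only on $w$ and $e$, then the conclusion of Theorem~\ref{T1.1} holds.
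\end{thm}

\begin{thm}\label{T1.3}
For every $w$ there is a constant $C=C(w)$ with the following property. Let $q>C$, let $F$ have size at most $w$, and let $\bj$ be arbitrary. If $F_{\bj}$ permutes $\F_q^*$, then there are an integer $M\ge1$ and a vector $\mathbf b$ of nonnegative integers such that $F_{\bj+nz\mathbf b}$ permutes $\F_{q^{1+Mz}}^*$ for every integer $z\ge0$.
\end{thm}

Thus a permutation of bounded size that does not come from an exceptional polynomial needs a resonance, as in the examples of Hou and Dobbertin. Moreover, for each size there are only finitely many fields carrying a permutation that does not belong to an infinite class. The constants $H$ and $C$ are independent of $p$. We obtain them by a compactness argument and give no numerical values. We do not classify the resonant permutations.

The proofs go as follows. Given an integer $E\le n$ and approximations $c_k/E$ to the numbers $j_k/n$, we construct a variety with an endomorphism $\tau$. The fixed points of $\tau^u$ record the failures of a certain lift to permute $\F_{q^u}^*$. Let $N(u)$ be their number. The dimension of the variety grows with $n$, so the Lang--Weil bound gives no information on $N(1)$. However, passing from $1$ to $u$ multiplies $\bc$ by $u^{-1}$ modulo $E$. For $u$ in a well chosen residue class, the digits of the lift gather in boundedly many clusters, and $N(u)$ can be estimated with a power saving. Galois conjugation of roots of unity then carries this estimate back to $u=1$. If there is no resonance, there is only one cluster, and the lift has degree below $q^{u/4}$.

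We study $N(u)$ in Section 2. This is already enough for Theorem~\ref{T1.2}, which is proved in Section 3. Section 4 contains the return to $u=1$, and Section 5 the choice of $E$ and $\bc$. Theorems~\ref{T1.1} and \ref{T1.3} are proved in Section 6. In Section 7 we use Hou's trinomial to show that the hypothesis on $\bj$ in Theorem~\ref{T1.1} cannot be dropped, and we pose two questions.

\medskip
\noindent{\bf Remark.}
Treating the conjugates of $x$ as independent variables is the multivariate method of \cite{Dob}. For a fixed extension degree it has often been combined with the Lang--Weil bound; see for example \cite{HS}. Our shift $\tau$ is modeled on a construction of Faltings and Wan for partial zeta functions \cite{Wan}, and trace formulas for roots of the Frobenius map appear in \cite[\S11]{DL}. Estimates for difference equations in one large power of the Frobenius map are given in \cite{HHYZ,Hru}; we do not use them.

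\section{Computation of $N(u)$}

A {\em system of size $s$} is an $s$-tuple $G$ of polynomials over $\F_q$ of degree at most $s$, in $r\le s$ blocks of $s$ variables each. For $\bj\in\Z^r$ and a finite extension $K$ of $\F_q$, a {\em solution of $(G,\bj)$ in $K$} is a vector $y\in K^s$ such that
\[
G(y^{p^{j_1}},\dots,y^{p^{j_r}})=0.
\]
Powers of vectors are taken coordinatewise.

Let $F$ have size at most $w$, and consider the equations
\[
x\bar x=1,\qquad x'\bar x'=1,\qquad (x-x')x''=1,\qquad F_{\bj}(x)\bigl(F_{\bj}(x)-F_{\bj}(x')\bigr)=0
\]
in five unknowns. Raise the first three to the power $p^{j_1}$, express negative powers in the last through $\bar x$ and $\bar x'$, and add free unknowns and equations $0=0$. This gives a system $G_F$ of size $2w+5$ that does not depend on $\bj$. When $|K|>2$,
\begin{equation}\label{2.1}
F_{\bj}\ \text{permutes}\ K^*\quad\Longleftrightarrow\quad(G_F,\bj)\ \text{has no solution in}\ K.
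\end{equation}

Now let $G$ be any system of size $s$. Fix $\bj$, an integer $E$ with $1\le E\le n$, and $\bc\in\Z^r$. Put
\[
\beta_k=j_k-\frac{c_kn}E,\qquad B=\Bigl\lceil\max_k|\beta_k|\Bigr\rceil.
\]
Let $Z$ be the set of all sequences $(y_i)_{i\in\Z}$ in $\overline{\F}_p^{\,s}$ such that
\begin{equation}\label{2.2}
y_{i-E}=y_i^q,\qquad G\bigl(y_{i+c_1}^{p^{j_1}},\dots,y_{i+c_r}^{p^{j_r}}\bigr)=0\qquad\text{for all}\ i\in\Z.
\end{equation}
The shift $(\tau y)_i=y_{i-1}$ is a bijection of $Z$. For $u\ge1$, let $N(u)$ be the number of fixed points of $\tau^u$ on $Z$.

\begin{lem}\label{L2.1}
Let $u,v\ge1$ and $uv\equiv1\pmod E$. Then $N(u)$ is the number of solutions of $(G,\bj(u,v))$ in $\F_{q^u}$, where
\begin{equation}\label{2.3}
j_k(u,v)=j_k+\frac{uv-1}E\,c_kn=\beta_k+\frac{vc_k}E\,nu.
\end{equation}
In particular, $N(1)$ is the number of solutions of $(G,\bj)$ in $\F_q$.
\end{lem}

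\begin{proof}
Put $\kappa=(uv-1)/E$. If $y\in Z$ has period $u$, then $y_0^{q^u}=y_{-uE}=y_0$ and
\[
y_{i+1}=y_{i+1-uv}=y_{i-\kappa E}=y_i^{q^\kappa}.
\]
Conversely, for $y_0\in\F_{q^u}^s$, the sequence $y_i=y_0^{q^{\kappa i}}$ has period $u$ and satisfies $y_{i-E}=y_i^q$. For such a sequence, the $i$th equation $G=0$ in \eqref{2.2} is the $q^{\kappa i}$th power of the $0$th. The $0$th says that $y_0$ is a solution of $(G,\bj+\kappa n\bc)$.
\end{proof}

We next make $Z$ into a variety. Put $\lambda_i=\lfloor in/E\rfloor$ and $x_i=y_i^{p^{\lambda_i}}$. The condition $y_{i-E}=y_i^q$ becomes $x_{i-E}=x_i$, so $Z$ is identified with a subset of $\mathbb A^{sE}(\overline{\F}_p)$. Raise the $i$th equation $G=0$ to the power $p^{\lambda_i+B}$. Its coefficients remain in $\F_q$, and its $k$th argument becomes
\[
x_{i+c_k}^{p^{B+\lambda_i+j_k-\lambda_{i+c_k}}}.
\]
The integer $\lambda_i+j_k-\lambda_{i+c_k}$ differs from $\beta_k$ by less than $1$, so it lies in $[-B,B]$. The equations with indices $i$ and $i+E$ coincide. Hence
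\begin{equation}\label{2.4}
Z\subset\mathbb A^{sE}\ \text{is defined by $sE$ equations of degree at most}\ sp^{2B}.
\end{equation}
In these coordinates,
\[
(\tau x)_i=x_{i-1}^{p^{\lambda_i-\lambda_{i-1}}},\qquad\text{where}\ \lambda_i-\lambda_{i-1}\ge1.
\]
Thus $\tau$ is a finite morphism and a homeomorphism of $\mathbb A^{sE}$, and $\tau^E$ is the $q$th power Frobenius map.

Call a closed set $W\subset\mathbb A^{sE}$ {\em stable} if $\tau W=W$. Such a set is defined over $\F_q$. Write $H_c^i(W)$ for the $\ell$-adic cohomology with compact supports of $W$ over $\overline{\F}_p$, where $\ell\ne p$, and fix an embedding $\overline{\mathbb Q}_\ell\subset\mathbb C$. The {\em degree} of a closed set is the sum of the degrees of its irreducible components. We use four known facts.

\begin{itemize}
\item[(F1)] If $W$ is stable and $u\ge1$, then the number of fixed points of $\tau^u$ on $W$ is $\sum_i(-1)^i\,\text{Tr}\bigl(\tau^u\mid H_c^i(W)\bigr)$.

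\item[(F2)] The eigenvalues of the $q$th power Frobenius map on $H_c^i(W)$ have absolute value at most $q^{i/2}$ \cite[\S3.3]{Del}.

\item[(F3)] If $W\subset\mathbb A^a$ is defined by $b$ equations of degree at most $d$, then $\sum_i\dim H_c^i(W)\le3(d+2)^{a+b}$ \cite[Theorem~12]{Kat}.

\item[(F4)] For closed sets $W,W'\subset\mathbb A^a$, we have $\deg(W\cap W')\le\deg W\cdot\deg W'$, and $W$ is the zero set of $a+1$ polynomials of degree at most $\deg W$ \cite{Hei}.
\end{itemize}

Fact (F1) is the following case of the Lefschetz--Verdier formula. The map $\tau^u$ extends to $(\mathbb P^1)^{sE}$ and preserves the projective varieties $\overline W$ and $\overline W\setminus W$. At each fixed point it pulls the maximal ideal back into its square, so it is contracting there. By \cite[Theorem~2.1.3]{Var}, every local term for the constant sheaf is $1$. Subtracting the formulas for the two projective varieties gives (F1).

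From (F1), (F3) and \eqref{2.4} we obtain the next lemma.

\begin{lem}\label{L2.2}
There are integers $a_\alpha$, indexed by finitely many $\alpha\in\mathbb C^*$, such that
\[
N(u)=\sum_\alpha a_\alpha\alpha^u\quad\text{for all}\ u\ge1,\qquad\sum_\alpha|a_\alpha|\le3(sp^{2B}+2)^{2sE}.
\]
\end{lem}

We also need an estimate of Lang--Weil type.

\begin{lem}\label{L2.3}
There is a constant $A=A(s,E)$ with the following property. For some positive multiple $M$ of $E$, which may depend on all the data, one of the following holds.
\begin{itemize}
\item[(a)] $N(u)=0$ for all $u$ prime to $M$.
\item[(b)] There are integers $D\ge0$ and $1\le m\le Ap^{AB}$ such that $E\mid nD$ and
\[
\bigl|N(u)-mq^{uD/E}\bigr|\le Ap^{AB}q^{u(D-1/2)/E}\qquad\text{for all $u$ prime to $M$}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Define stable closed sets by $Z_0=Z$ and
\[
Z_{i+1}=\bigcup_W(W\cap\tau W),
\]
where $W$ runs over the irreducible components of $Z_i$. Note that $\tau$ permutes these components. A component of $Z_{i+1}$ is either a stable component of $Z_i$ or a proper closed subset of a nonstable one. So the largest dimension of a nonstable component drops at each step, and all components of $Z^\circ=Z_{sE+1}$ are stable.

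Let $M$ be a common multiple of $E$ and of the lengths of all $\tau$-orbits on the components of $Z_0,\dots,Z_{sE}$. Let $u$ be prime to $M$. A fixed point of $\tau^u$ on a component $W$ of $Z_i$ lies on every $\tau^{uk}W$, hence on $\tau W$, hence on $Z_{i+1}$. So $N(u)$ is the number of fixed points of $\tau^u$ on $Z^\circ$. If $Z^\circ=\emptyset$, we have (a).

Otherwise let $D=\dim Z^\circ$, and let $m$ be the number of components of dimension $D$. By (F4), $\deg Z_{i+1}\le(\deg Z_i)^2$, so \eqref{2.4} gives
\[
\deg Z^\circ\le(sp^{2B})^{sE\,2^{sE+1}}.
\]
By (F3) and (F4), the sum of the Betti numbers of $Z^\circ$ is at most $Ap^{AB}$ for some $A=A(s,E)$. On a component of dimension $D$, the map $\tau^E$ has degree $q^D$, so $\tau$ has degree $q^{D/E}=p^{nD/E}$. A degree is an integer, so $E\mid nD$. The space $H_c^{2D}(Z^\circ)$ has dimension $m$, and $\tau$ acts on it by the scalar $q^{D/E}$. By (F2), the eigenvalues of $\tau$ on the other cohomology groups have absolute value at most $q^{(D-1/2)/E}$. Now (b) follows from (F1).
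\end{proof}

In case (a) we call the pair $(E,\bc)$ {\em empty} for $(G,\bj)$.

\begin{cor}\label{C2.4}
Assume that $\bj=n\bc/E$ and $q^{1/E}>A(s,E)^2$. If $(G,\bj)$ has no solution in $\F_q$, then $(E,\bc)$ is empty.
\end{cor}

\begin{proof}
Here $B=0$, so (b) would give $N(1)\ge q^{D/E}(1-Aq^{-1/(2E)})>0$.
\end{proof}

\section{Proof of Theorem~\ref{T1.2}}

We first record the classical theorem on PPs of small degree in a form that allows negative exponents.

\begin{lem}\label{L3.1}
There is an absolute constant $C_0$ with the following property. Let $g\in\F_Q[{\tt x},{\tt x}^{-1}]$ have all its exponents in $[-d,d]$, where $d\ge1$ and $Q>C_0d^4$. If $g$ permutes $\F_Q^*$, then $g({\tt x})$ or $g({\tt x}^{-1})$ is an exceptional polynomial over $\F_Q$ without constant term.
\end{lem}

\begin{proof}
Since ${\tt x}^p$ permutes every finite field of characteristic $p$, we may assume that $g$ is separable. The curve $g(x)=g(y)$, $xy\ne0$, has degree at most $3d$ and has no $\F_Q$-point off the diagonal. By Weil's bound for singular curves \cite{AP}, an absolutely irreducible component defined over $\F_Q$, other than the diagonal, would have $Q-O(d^2\sqrt Q)>0$ such points. So there is no such component. The same is then true over every extension of $\F_Q$ whose degree is prime to a suitable integer.

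A separable rational function with no such component is bijective on the rational points of $\mathbb P^1$ \cite{Coh,GTZ}. In particular, $0$ and $\infty$ are not both poles of $g$. So $g({\tt x})$ or $g({\tt x}^{-1})$ is a polynomial, and it is exceptional. It permutes both $\F_Q$ and $\F_Q^*$, so it vanishes at $0$.
\end{proof}

Let $\|\theta\|$ denote the distance from a real number $\theta$ to $\Z$.

\begin{lem}\label{L3.2}
Assume that $(E,\bc)$ is empty for $(G_F,\bj)$ and that some $v\ge1$ prime to $E$ satisfies $\|vc_k/E\|\le\frac19$ for all $k$. Then $F_{\bj}$ has a lift $g$ such that $g({\tt x})$ or $g({\tt x}^{-1})$ is an exceptional polynomial over $\F_q$ without constant term.
\end{lem}

\begin{proof}
There are arbitrarily large $u$ prime to $M$ with $uv\equiv1\pmod E$. For these, $(G_F,\bj(u,v))$ has no solution in $\F_{q^u}$ by Lemma~\ref{L2.1}. Write $vc_k/E\equiv\theta_k\pmod1$ with $|\theta_k|\le\frac19$. By \eqref{2.3}, $\beta_k+\theta_knu$ is an integer congruent to $j_k(u,v)$ modulo $nu$, and hence to $j_k$ modulo $n$.

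Add to these $r$ integers the least multiple of $n$ that makes them all nonnegative, and call the result $\bj'$. This amounts to applying an automorphism of $\F_{q^u}$ to the unknowns. By \eqref{2.1}, the lift $g=F_{\bj'}$ permutes $\F_{q^u}^*$. As $u\to\infty$ we have $0\le j_k'\le\frac29nu+O(1)$, so the exponents of $g$ are $O(q^{2u/9})$. Since $\frac29<\frac14$, Lemma~\ref{L3.1} applies with $Q=q^u$ for large $u$. Finally, $g$ has its coefficients in $\F_q$, and every extension of $\F_{q^u}$ is an extension of $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
($\Leftarrow$) An exceptional polynomial over $\F_q$ without constant term permutes $\F_q^*$. So does ${\tt x}^{-1}$, and all lifts induce the same map on $\F_q^*$.

($\Rightarrow$) Take $E=e$ and define $\bc$ by $p^{j_k}=q_0^{c_k}$. Then $\bj=n\bc/E$ and $q^{1/E}=q_0$. By \eqref{2.1} and Corollary~\ref{C2.4}, $(E,\bc)$ is empty once $q_0$ is large in terms of $w$ and $e$. Dirichlet's approximation theorem gives an integer $1\le v\le9^r$ with $\|vc_k/e\|\le\frac19$ for all $k$. By hypothesis, $v$ is prime to $e$. Now apply Lemma~\ref{L3.2}.
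\end{proof}

\section{From $N(u)$ to $N(1)$}

Corollary~\ref{C2.4} requires $q^{1/E}$ to be large in terms of $E$. The next lemma, which is the main step of the paper, allows $E$ to be proportional to $n$ even when $p=2$.

\begin{lem}\label{L4.1}
For all positive integers $s$ and $L$, there is an $\epsilon=\epsilon(s,L)\in(0,1)$ with the following property. Let $G$ have size $s$, and assume that $E\ge1$, $\bc$ and $v\ge1$ satisfy, for all $k$,
\begin{gather}
E\le\epsilon n,\qquad|Ej_k-c_kn|\le\epsilon n,\label{4.1}\\
\gcd(E,n)\mid L,\label{4.2}\\
\gcd(v,E)=1,\qquad\|Lvc_k/E\|\le\epsilon.\label{4.3}
\end{gather}
If $(G,\bj)$ has no solution in $\F_q$, then $(E,\bc)$ is empty.
\end{lem}

\begin{proof}
Let $A'=A(s,L)$, and choose $\epsilon$ so that
\begin{equation}\label{4.4}
A'\epsilon\le\frac14,\qquad\epsilon s\bigl(8+2\log_2(9s)\bigr)<\frac1{4L}.
\end{equation}
Assume that $(E,\bc)$ is not empty, and let $M$, $D$, $m$ be as in Lemma~\ref{L2.3} (b). We show that $N(1)>0$. Put
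\[
\rho=q^{\frac DE-\frac1{4L}}.
\]

\medskip
$1^\circ$ Choose $u_0\ge1$ prime to $M$ with $u_0v\equiv1\pmod E$. We claim that
\begin{equation}\label{4.5}
N(u)=mq^{uD/E}+O(\rho^u)\qquad\text{as}\ u\to\infty,\ u\equiv u_0\pmod M.
\end{equation}
In this step, implied constants may depend on everything except $u$.

By Lemma~\ref{L2.3} (b),
\begin{equation}\label{4.6}
N(u)\sim mq^{uD/E}.
\end{equation}
By Lemma~\ref{L2.1}, $N(u)$ is the number of solutions of $(G,\bj(u,v))$ in $\F_{q^u}$. We count these solutions a second time. Apply the construction of Section 2 with
\[
\F_{q^u},\ \bj(u,v),\ L,\ \bc'\qquad\text{in place of}\qquad\F_q,\ \bj,\ E,\ \bc,
\]
where $c_k'$ is an integer nearest to $Lvc_k/E$. By \eqref{2.3} and \eqref{4.3},
\[
\Bigl|j_k(u,v)-\frac{c_k'nu}L\Bigr|\le|\beta_k|+\frac{\epsilon nu}L.
\]
So the new value $B'$ of $B$ satisfies $A'p^{A'B'}=O(q^{u/(4L)})$ by \eqref{4.4}. The number $N(u)$ counts the fixed points of the first power of the new shift, and it is positive for large $u$ by \eqref{4.6}. Therefore Lemma~\ref{L2.3} gives integers $D_u$ and $m_u$ such that
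\begin{equation}\label{4.7}
N(u)=m_uq^{uD_u/L}+O\bigl(q^{u(D_u-1/4)/L}\bigr),\qquad1\le m_u=O\bigl(q^{u/(4L)}\bigr).
\end{equation}
Comparing \eqref{4.6} and \eqref{4.7}, we get
\[
m_u\sim m\,q^{\frac uL\left(\frac{LD}E-D_u\right)}.
\]
Since $E\mid nD$, we have $E\mid\gcd(E,n)D$. By \eqref{4.2}, $LD/E-D_u$ is therefore an integer. The two bounds on $m_u$ in \eqref{4.7} force this integer to be $0$ for large $u$. Then $m_u\to m$, so $m_u=m$ for large $u$, and \eqref{4.7} becomes \eqref{4.5}.

\medskip
$2^\circ$ By Lemma~\ref{L2.2}, we may write
\[
N(u)-mq^{uD/E}=\sum_\alpha a_\alpha'\alpha^u\qquad\text{for all}\ u\ge1,
\]
where $a_\alpha'\in\Z$, and $a_\alpha'=a_\alpha$ for $\alpha\ne q^{D/E}$. With $u=u_0+Mz$, \eqref{4.5} reads
\[
\sum_\gamma\Bigl(\sum_{\alpha^M=\gamma}a_\alpha'\alpha^{u_0}\Bigr)\gamma^z=O(\rho^{Mz})\qquad\text{as}\ z\to\infty.
\]
The generating function of this sequence has no pole of absolute value less than $\rho^{-M}$. Hence the inner sum vanishes whenever $|\gamma|>\rho^M$.

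Fix such a $\gamma$ and an $M$th root $\alpha_0$ of it. Then
\[
\sum_{\zeta^M=1}a'_{\alpha_0\zeta}\,\zeta^{u_0}=0.
\]
The coefficients are integers, and $\zeta\mapsto\zeta^{u_0}$ defines an automorphism of the $M$th cyclotomic field. So $\sum_\zeta a'_{\alpha_0\zeta}\,\zeta=0$, that is, $\sum_{\alpha^M=\gamma}a_\alpha'\alpha=0$. Thus only the terms with $|\alpha|\le\rho$ contribute when $u=1$, and Lemma~\ref{L2.2} gives
\begin{equation}\label{4.8}
\bigl|N(1)-mq^{D/E}\bigr|\le3(sp^{2B}+2)^{2sE}\rho.
\end{equation}
Note that the implied constant of \eqref{4.5} does not appear in \eqref{4.8}.

\medskip
$3^\circ$ By \eqref{4.1}, $EB\le E\max_k|\beta_k|+E\le2\epsilon n$. Since $q\ge2^n$, \eqref{4.4} gives
\[
3(sp^{2B}+2)^{2sE}\le(9s)^{2sE}p^{4sEB}\le q^{\epsilon s(2\log_2(9s)+8)}<q^{1/(4L)}.
\]
By \eqref{4.8}, $N(1)>(m-1)q^{D/E}\ge0$.
\end{proof}

\section{The Choice of $E$ and $\bc$}

In this section the data depend on an index $\nu\to\infty$, which we suppress. ``Eventually'' means for all large $\nu$.

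\begin{lem}\label{L5.1}
Let $m\ge1$ and $\mathbf a\in\Z^d$ depend on $\nu$. Let $S$ be a fixed subgroup of $\Z^d$ with $\Z^d/S$ torsion free, and let $T\subset(\mathbb R/\Z)^d$ be its annihilator, which is a connected torus. Assume that each $\bh\in\Z^d$ eventually satisfies
\[
m\mid\bh\cdot\mathbf a\quad\Longleftrightarrow\quad\bh\in S.
\]
If an open set $U\subset(\mathbb R/\Z)^d$ meets $T$, then eventually there is a $v\ge1$ prime to $m$ with $v\mathbf a/m\in U$.
\end{lem}

\begin{proof}
Let $v$ be uniformly distributed in $(\Z/m\Z)^*$. By the evaluation of Ramanujan's sum, the distribution of $v\mathbf a/m$ has Fourier coefficient $\mu(o)/\varphi(o)$ at $\bh$, where $o$ is the order of $\bh\cdot\mathbf a$ in $\Z/m\Z$. If $\bh\in S$, then eventually $o=1$. If $\bh\notin S$, then no positive multiple of $\bh$ lies in $S$, so $o\to\infty$. Hence these distributions converge weakly to the Haar measure of $T$, which gives positive mass to $U$.
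\end{proof}

\begin{lem}\label{L5.2}
Let $n$ and $\bj\in\Z_{\ge0}^r$ depend on $\nu$, where $r$ is fixed and $n\to\infty$. After passing to a subsequence, there is an integer $L\ge1$ such that for every $\epsilon>0$, there eventually exist $E\ge1$, $\bc\in\Z_{\ge0}^r$ and $v\ge1$ satisfying \eqref{4.1} -- \eqref{4.3}. If, for every $H$, the vector $\bj$ is eventually not $H$-resonant, then we may take $L=1$.
\end{lem}

\begin{proof}
$1^\circ$ By a diagonal argument, pass to a subsequence along which each congruence
\[
h_0+\bh\cdot\bj\equiv0\pmod n,\qquad(h_0,\bh)\in\Z\times\Z^r,
\]
is either eventually true or eventually false. The eventually true ones form a subgroup $R\subset\Z^{r+1}$. Let $R'\subset\Z^r$ be its image under $(h_0,\bh)\mapsto\bh$. Since $n\to\infty$, this projection is injective on $R$.

Let $L$ be the exponent of the torsion subgroup of $\Z^r/R'$. Then $L$ also annihilates the torsion of $\Z^{r+1}/R$. Indeed, if $b(h_0,\bh)\in R$ with $b\ge1$, then $(h_0',L\bh)\in R$ for some $h_0'$, and injectivity gives $bh_0'=bLh_0$.

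Assume the nonresonance hypothesis, and let $(h_0,b\bh)\in R$ with $b\ge2$. Eventually $h_0+b\,\bh\cdot\bj=an$ for some integer $a$, so $|\bh\cdot\bj-an/b|=|h_0|/b$. Hence eventually $b\mid a$. Then $b\mid h_0$ and $(h_0/b,\bh)\in R$. Thus $\Z^r/R'$ is torsion free, and $L=1$ in this case.

\medskip
$2^\circ$ We choose $E$ and $\bc$. We may assume that $\epsilon<\frac12$ and that $\epsilon(|h_0|+\cdots+|h_r|)<1$ for each member $(h_0,\bh)$ of a finite generating set of $R$. Apply Lemma~\ref{L5.1} with
\[
m=n,\qquad\mathbf a=L(1,\bj),\qquad S=\{(h_0,\bh):L(h_0,\bh)\in R\}.
\]
Since $(1,\mathbf 0)\notin S$, the first coordinate is not constant on the connected torus $T$. So for some $\delta>0$, $T$ meets the open set
\[
U=\{(\theta_0,\dots,\theta_r):\delta<\theta_0<\epsilon,\ \|\theta_k\|<\epsilon\ \text{for}\ 1\le k\le r\}.
\]
Eventually we obtain $v_0$ prime to $n$ and an integer $E\equiv Lv_0\pmod n$ such that
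\[
\delta n<E<\epsilon n,\qquad\|Ej_k/n\|<\epsilon.
\]
Let $c_k\ge0$ be the integer nearest to $Ej_k/n$. Then \eqref{4.1} holds, and \eqref{4.2} holds because $\gcd(E,n)=\gcd(L,n)$. Moreover, the numbers $\beta_k=j_k-c_kn/E$ are bounded independently of $\nu$:
\begin{equation}\label{5.1}
|\beta_k|<\epsilon/\delta.
\end{equation}

\medskip
$3^\circ$ We claim that each $\bh\in\Z^r$ eventually satisfies
\begin{equation}\label{5.2}
E\mid\bh\cdot\bc\quad\Longleftrightarrow\quad\bh\in R'.
\end{equation}
Let $(h_0,\bh)$ be one of the chosen generators of $R$, and write $h_0+\bh\cdot\bj=an$. Then
\[
aE-\bh\cdot\bc=h_0\frac En+\sum_kh_k\Bigl(\frac{Ej_k}n-c_k\Bigr).
\]
This is an integer of absolute value less than $1$, so it is $0$. It follows that eventually $E\mid\bh\cdot\bc$ for all $\bh\in R'$.

Conversely, assume that for infinitely many $\nu$ we have $\bh\cdot\bc=aE$ with $a\in\Z$. For these $\nu$, the integer $\bh\cdot\bj-an=\sum_kh_k\beta_k$ is bounded by \eqref{5.1}, so it takes some value $-h_0$ infinitely often. By the choice of the subsequence, $(h_0,\bh)\in R$. This proves \eqref{5.2}.

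By \eqref{5.2}, Lemma~\ref{L5.1} applies with $m=E$, $\mathbf a=L\bc$ and $S=\{\bh:L\bh\in R'\}$. Taking $U=\{\theta:\|\theta_k\|<\epsilon\ \text{for all}\ k\}$, we obtain a $v$ satisfying \eqref{4.3}.
\end{proof}

\section{Proofs of Theorems~\ref{T1.1} and \ref{T1.3}}

Throughout this section, $s=2w+5$. The constants in Corollary~\ref{C2.4} and Lemma~\ref{L4.1} do not depend on $p$ or on the coefficients of $F$, so these may vary in the sequences below.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
($\Leftarrow$) This is the same as in Theorem~\ref{T1.2}.

($\Rightarrow$) Assume that for every $\nu\ge2$ there is a counterexample in which $\bj$ is not $\nu$-resonant. Taking $\bh=\mathbf 0$ and $a/b=1/2$ in the definition of resonance, we see that $n>2\nu$. Pass to a subsequence on which $r$ is constant and Lemma~\ref{L5.2} holds with $L=1$. Let $\epsilon=\min\{\epsilon(s,1),\frac19\}$. For large $\nu$ we obtain $E$, $\bc$ and $v$ satisfying \eqref{4.1} -- \eqref{4.3}. By \eqref{2.1} and Lemma~\ref{L4.1}, $(E,\bc)$ is empty for $(G_F,\bj)$. Since $\|vc_k/E\|\le\frac19$ for all $k$, Lemma~\ref{L3.2} provides the required lift. This is a contradiction.
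\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
It suffices to find a pair $(E,\bc)$, with $\bc\in\Z_{\ge0}^r$, that is empty for $(G_F,\bj)$. Indeed, let $M$ be as in Lemma~\ref{L2.3}, and take $u=1+Mz$ and $v=1$. By \eqref{2.3}, $\bj(u,1)=\bj+nz\mathbf b$ with $\mathbf b=(M/E)\bc$. The conclusion then follows from Lemma~\ref{L2.1} and \eqref{2.1}.

Assume that there is a sequence of counterexamples with $q\to\infty$. We may assume that $r$ is constant and that one of the following cases occurs.

{\bf Case 1.} $n$ is constant. Then $p\to\infty$. By Corollary~\ref{C2.4}, the pair $(E,\bc)=(n,\bj)$ is eventually empty.

{\bf Case 2.} $n\to\infty$. Take the subsequence and the integer $L$ given by Lemma~\ref{L5.2}, and then take $\epsilon=\epsilon(s,L)$. By Lemma~\ref{L4.1}, the resulting pair $(E,\bc)$ is eventually empty.

In both cases we have a contradiction.
\end{proof}

The theory of exceptional polynomials now applies to permutations of arbitrary degree. For example, Lenstra's theorem (the Carlitz--Wan conjecture) says that an exceptional polynomial over $\F_q$ has degree prime to $q-1$ \cite{CF}. Since lifting does not change an exponent modulo $q-1$, this gives part (i) below. Part (ii) is the theorem of Fried, Guralnick and Saxl \cite{FGS} applied to the lift.

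\begin{cor}\label{C6.1}
Under the hypotheses of Theorem~\ref{T1.1} or \ref{T1.2}, assume that $F_{\bj}$ permutes $\F_q^*$.
\begin{itemize}
\item[(i)] Some monomial ${\tt X}_1^{d_1}\cdots{\tt X}_r^{d_r}$ of $F$ satisfies $\gcd\bigl(\sum_kd_kp^{j_k},\,q-1\bigr)=1$.
\item[(ii)] Some lift of $F_{\bj}$, as a polynomial in ${\tt x}$ or ${\tt x}^{-1}$, is a composition of linear polynomials, monomials, Dickson polynomials, and indecomposable exceptional polynomials whose degrees have the form $p^a$ or, when $p\le3$, the form $p^a(p^a-1)/2$.
\end{itemize}
\end{cor}

\section{The Trinomial $-{\tt x}+t{\tt x}^{q_0}+{\tt x}^{2q_0-1}$ and Some Questions}

Let $q=q_0^2$ with $q_0\equiv1\pmod8$, and let $t\in\F_{q_0}$ satisfy $t^2=-2$. Put
\[
F=-{\tt X}_1+t{\tt X}_2+{\tt X}_1^{-1}{\tt X}_2^2,\qquad\bj=(0,n/2).
\]
By \cite[Theorem~1.1]{Hou}, $F_{\bj}$ is a PP of $\F_q$. We show that none of its lifts is an exceptional polynomial in ${\tt x}$ or ${\tt x}^{-1}$. Hence neither the hypothesis on $\bj$ in Theorem~\ref{T1.1} nor the hypothesis on $e$ in Theorem~\ref{T1.2} can be dropped.

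Up to a substitution ${\tt x}\mapsto{\tt x}^{p^a}$, a lift is one of
\[
g_1=-{\tt x}+t{\tt x}^P+{\tt x}^{2P-1},\qquad g_2=-{\tt x}^P+t{\tt x}+{\tt x}^{2-P},
\]
where $P$ is an odd power of $q_0$. The second has exponents of both signs. For the first, $g_1'=-1-{\tt x}^{2P-2}$ has simple roots. If $\xi$ is one of them, then $\iota=\xi^{P-1}$ is a square root of $-1$, so $\iota\in\F_{q_0}$, and
\[
g_1(\xi)=(t\iota-2)\xi.
\]
Since $(t\iota)^2=2\ne4$, we have $t\iota-2\in\F_{q_0}^*$, and so $g_1(\xi)^{P-1}=\iota$. Thus $g_1(\xi)$ determines $\iota$ and then $\xi$, and the critical values of $g_1$ are distinct. As $p\nmid2(2P-1)$, the geometric monodromy group of $g_1$ is the symmetric group of degree $2P-1$ \cite[\S4.4]{Ser}. So $(g_1(x)-g_1(y))/(x-y)$ is absolutely irreducible, and $g_1$ is not exceptional by Weil's bound.

\medskip
\noindent{\bf Question 1.} Which trinomials are exceptional? An answer would turn Theorems~\ref{T1.1} and \ref{T1.2} into explicit lists of permutation trinomials.

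\medskip
\noindent{\bf Question 2.} Can the lower bound on $q_0$ in Theorem~\ref{T1.2} be made independent of $e$?

\end{document}
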